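\documentclass[12pt,journal,draftcls,letterpaper,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsfonts,cite}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newenvironment{Proof}{\medskip\par\noindent{\bf Proof:\,}}{\mbox{\,$\blacksquare$}\par\medskip}
\newcommand{\tY}{\tilde{Y}}
\newcommand{\tZ}{\tilde{Z}}
\newcommand{\tS}{\tilde{S}}
\newcommand{\tg}{\tilde{\gamma}}

\begin{document}

\title{Fast Optimal Packet Scheduling for an Energy Harvesting Transmitter with a Finite Battery, Deadlines and Fading}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how an energy harvesting transmitter should vary its power in order to deliver a stream of packets as early as possible. Yang and Ulukus solved the off-line problem for a static channel, an unlimited battery and no deadlines, with an algorithm that is quadratic in the number $n$ of events. We solve it exactly with a finite battery that may overflow, with deadlines, and with an arbitrary concave rate function in each time slot. For a static channel, our algorithm takes $O(n)$ operations, which is optimal. For a Gaussian fading channel with $q$ distinct gains, it takes $O(n\log(1+q))$ operations, which is optimal among algebraic algorithms that solve all time horizons together. We then consider an on-line transmitter on a static Gaussian channel that knows neither the future arrivals nor the total amount of data. No finite competitive ratio is possible. If the transmitter harvests $1+\epsilon$ times as much energy as the off-line optimum, the best ratio is $(1+o(1))\kappa/(2\epsilon)$ as $\epsilon\to0$, where $\kappa=\max_{p>0}\ln^2(1+p)/p\approx0.6476$.
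\end{abstract}

\section{Introduction}
A transmitter that lives on harvested energy has to manage two queues, one of energy and one of data. Sending slowly saves energy, but it delays the packets, and it may cause a later harvest to be lost because the battery is still full. Yang and Ulukus \cite{yu} posed the problem of choosing the power so that the last packet is delivered as early as possible. For known arrivals, they proved that the optimal rate increases in time and changes only when one of the queues is empty, and they gave an algorithm that finds it \cite[Theorems 3 and 4]{yu}. That algorithm scans the remaining epochs again after each change of rate, and so takes $\Theta(n^2)$ operations for $n$ epochs in the worst case. The on-line problem was left open.

The assumptions of \cite{yu} have since been relaxed in several combinations. With all data present at the start, \cite{ty} treats a finite battery, and \cite{ozel} treats a finite battery together with fading. For a static channel, Gregori and Payar\'o \cite{gp} allow data arrivals, a finite battery and deadlines, and construct the optimal policy one segment at a time. References \cite{shan,chen} treat deadlines with discrete rates and with circuit power, respectively; the algorithm of \cite{chen} is quadratic in the worst case. For fading with data arrivals and an unlimited battery, \cite{ouu} uses a penalty method inside a bisection, and \cite{buk} characterizes the optimal water levels and computes them by fixed point iteration. Reference \cite{oge} studies parallel fading channels with a processing cost. We are not aware of an exact algorithm that handles data arrivals, overflow, deadlines and fading together. Nor do we know of a subquadratic bound when both energy and data arrive over time, even in the model of \cite{yu}.

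Faster methods exist when only one resource is constrained over time. For a static channel, the solution is then a taut string \cite{zm}, which the funnel method \cite{lp} finds in linear time. Reference \cite{bunde} gives a linear-time algorithm for data arrivals with a single energy budget, and \cite{vgj,shg} give fast algorithms for resource allocation with nested constraints. We borrow a scheme from dynamic programming for total variation problems \cite{johnson,kpr}: add a function, clip the result at two thresholds, and recover the solution by clipping backwards. That scheme acts on a scalar function. Here, energy and data are linked nonlinearly, and either may be the bottleneck at any time.

For the on-line problem, Vaze \cite{vaze} gave a $2$-competitive policy, Zheng, Zhou and Niu \cite{zzn} showed that $2$ is the best ratio, and Rezaee, Mirmohseni and Aref \cite{rma} extended this to data arrivals. In all of these works, the transmitter is told the total amount of data in advance.

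In this paper, we consider two scenarios. In the first, the arrivals are known. We show that the best trade-offs between energy used and data delivered form a plane curve, which can be updated by adding and clipping. This gives the optimal policy in the general model (Theorem~\ref{thm:structure}), an algorithm that is linear for a static channel and nearly linear under Gaussian fading (Theorem~\ref{thm:time}), and a lower bound for the fading case (Theorem~\ref{thm:lower}). In the second scenario, nothing is known in advance, not even the total amount of data. We show that the ratio $2$ then becomes infinite. Using resource augmentation \cite{kp}, we determine, with the sharp constant, how the best ratio grows as the extra energy given to the transmitter tends to zero (Theorem~\ref{thm:online}).

\section{Scenario I: Arrivals Known in Advance}\label{sec:off}
Let $0=u_0<u_1<\cdots<u_{n-1}$ be the event epochs, and let $u_n=\infty$. Slot $i$ is $[u_{i-1},u_i)$ and has length $\ell_i$. At its start, $E_i\geq0$ units of energy and $B_i\geq0$ bits arrive. At that instant the battery can hold $C_i\in(0,\infty]$ units, and any excess is lost, so we may assume $E_i\leq C_i$. We write
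\begin{align}
H_i=\sum_{j\leq i}E_j,\qquad A_i=\sum_{j\leq i}B_j,\qquad L_i=H_{i+1}-C_{i+1}
\end{align}
Thus $L_i\leq H_i$, and the total amount of data is $A_n$, which we take to be positive. For $i<n$, at least $M_i\leq A_n$ bits must be delivered by $u_i$. These constraints express packet deadlines that are in the order of arrival, and also a finite data buffer.

In slot $i$, power $p$ supports any rate up to $g_i(p)$. We assume that $g_i$ is continuous, concave and nondecreasing, that $g_i(0)=0$ and $g_i(p)>0$ for $p>0$, and that $g_i(p)/p\to0$ as $p\to\infty$. The last condition ensures that the minimum completion time is attained. We need neither differentiability nor strict concavity. Hence, peak power limits are covered. So are finite sets of rates and circuit power, by taking for $g_i$ the concave envelope obtained by time sharing.

Let $z_i$ be the number of bits delivered by $u_i$, and let $y_i$ be the energy spent or lost up to and including $u_i$. After the harvest at $u_i$, the battery holds $H_{i+1}-y_i$, so $y_i\geq L_i$. By Jensen's inequality, the pairs of energy and data that are possible in time $\ell$ within slot $i$ form the set
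\begin{align}
K_i(\ell)=\{(e,b): e\geq0,\ 0\leq b\leq \ell g_i(e/\ell)\}
\end{align}
Counting the energy lost at $u_i$ as if it were spent in slot $i$, and setting $y_0=z_0=0$, we obtain the problem
\begin{eqnarray}
\min & & T=u_{k-1}+\tau \qquad\mbox{over } 1\leq k\leq n,\ 0<\tau\leq\ell_k \nonumber\\
\mbox{s.t.} & & (y_i-y_{i-1},z_i-z_{i-1})\in K_i(\ell_i),\quad L_i\leq y_i\leq H_i,\quad M_i\leq z_i\leq A_i,\quad i<k\nonumber\\
& & (y_k-y_{k-1},z_k-z_{k-1})\in K_k(\tau),\quad y_k\leq H_k,\quad z_k=A_k=A_n \label{eqn:prob}
\end{eqnarray}
Conversely, any solution of these constraints is realized by using a constant power and rate in each slot. The problem of \cite{yu} is the case $g_i=g$, $C_i=\infty$, $M_i=0$.

The reachable states are given by $S_0=\{(0,0)\}$ and
\begin{align}
\tS_i=S_{i-1}+K_i(\ell_i),\qquad S_i=\tS_i\cap\big([L_i,H_i]\times[M_i,A_i]\big),\qquad i<n
\end{align}
The largest number of bits that can be delivered by $u_i$, while meeting the earlier deadlines, is
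\begin{align}
D_i=\max\{z:(y,z)\in\tS_i,\ y\leq H_i,\ z\leq A_i\},\qquad D_0=0
\end{align}
These are the values of the maximum departure curve of \cite{ozel} at the epochs.

We compare the powers of different slots through a common level, as in water-filling. A {\it level scale} consists of a nonincreasing price $\lambda:(0,\infty)\to[0,\infty)$ and of continuous nondecreasing functions $\pi_i$ on $[0,\infty)$, with $\pi_i(0)=0$ and $\pi_i(x)\to\infty$ as $x\to\infty$, such that
\begin{align}\label{eqn:scale}
g_i(p)-\rho_i(x)\leq\lambda(x)\big(p-\pi_i(x)\big)\quad\mbox{for all } p\geq0,\ x>0,\qquad\mbox{where } \rho_i(x)=g_i(\pi_i(x))
\end{align}
We call $\pi_i(x)$ and $\rho_i(x)$ the power and the rate of slot $i$ at level $x$. The main example is the {\it shifted family}
\begin{align}\label{eqn:shift}
g_i(p)=G(a_i+p)-G(a_i)
\end{align}
where $G$ is concave, nondecreasing and finite on $(0,\infty)$, $G(0)=G(0^+)$, and each {\it floor} $a_i\geq0$ has $G(a_i)$ finite. Any static channel has this form, with $G=g$ and $a_i=0$. So does the Gaussian fading channel $g_i(p)=\log(1+h_ip)$, with $G=\log$ and $a_i=1/h_i$.

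We begin with four lemmas.

\begin{Lemma}\label{lemma:scale}
The family (\ref{eqn:shift}) has a level scale with $\pi_i(x)=(x-a_i)^+$. Arbitrary rate functions have a level scale once they are made constant beyond some power $P$. For large $P$, this does not change the optimum.
\end{Lemma}
\begin{Proof}
For (\ref{eqn:shift}), let $\lambda(x)$ be the right derivative of $G$ at $x$. If $x\geq a_i$, then (\ref{eqn:scale}) is the tangent inequality at $x$. If $x<a_i$, it holds because $g_i(p)\leq\lambda(a_i)p\leq\lambda(x)p$.

In general, a complete slot has power at most $H_n/\ell_i$. If an optimal policy ends in slot $k$, it sends at least $A_n-D_{k-1}>0$ bits there with energy at most $H_n$, which bounds its power since $g_k(p)/p\to0$. Thus, a large $P$ is harmless.

After the modification, the maximizers of $g_i(p)-\lambda p$ form an interval $[p_i^-(\lambda),p_i^+(\lambda)]$ for $\lambda>0$, and a half-line $[p_i^-(0),\infty)$ for $\lambda=0$. These intervals move monotonically toward $0$ as $\lambda$ increases to infinity, and the one-sided limits of their endpoints leave no gaps. Consider the vectors with coordinates $(1-\theta)p_i^-(\lambda)+\theta p_i^+(\lambda)$, where $\lambda>0$ and $0\leq\theta\leq1$, together with those with coordinates $p_i^-(0)+\theta$, where $\theta\geq0$. They are totally ordered coordinatewise, and their coordinate sums cover $(0,\infty)$. Let $(\pi_1(x),\ldots,\pi_n(x))$ be the vector with sum $x$, and let $\lambda(x)$ be a price that produces it. Then $\lambda$ is nonincreasing and (\ref{eqn:scale}) holds. The $\pi_i$ are nondecreasing with sum $x$, hence continuous, and they are unbounded because of the vectors with $\lambda=0$.
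\end{Proof}

We say that a point $(Y,Z)$ is {\it efficient} for a set $S$ at price $\lambda\geq0$ if
\begin{align}\label{eqn:eff}
z-Z\leq\lambda(y-Y)
\end{align}
for all $(y,z)\in S$. The next lemma is what allows us to treat the two resources in the same way.

\begin{Lemma}\label{lemma:price}
Suppose that (\ref{eqn:eff}) holds for a point $(y,z)$ at price $\lambda$. a) If $y<Y$ or $z<Z$, it holds at every price in $[0,\lambda]$. b) If $y>Y$ or $z>Z$, it holds at every price in $[\lambda,\infty)$.
\end{Lemma}
\begin{Proof}
a) If $y<Y$, lowering the price increases the right side. Otherwise $z<Z$, so the left side is negative and the right side is nonnegative at any price. b) By (\ref{eqn:eff}), $z>Z$ implies $y>Y$. Hence, raising the price increases the right side.
\end{Proof}

Fix a level scale. We define curves $\gamma_i(x)=(Y_i(x),Z_i(x))$, $x\geq0$, starting from $\gamma_0\equiv(0,0)$. For $i<n$, we first add slot $i$ and find the highest admissible level:
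\begin{align}
\tg_i(x)&=(\tY_i(x),\tZ_i(x))=\gamma_{i-1}(x)+\ell_i\,(\pi_i(x),\rho_i(x))\label{eqn:add}\\
\beta_i&=\max\{x\geq0:\tY_i(x)\leq H_i,\ \tZ_i(x)\leq A_i\}\label{eqn:beta}
\end{align}
If $\tZ_i(\beta_i)<M_i$, the recursion {\it fails} at slot $i$. Otherwise, if $\tY_i(\beta_i)<L_i$, we say that slot $i$ {\it overflows} and set $\alpha_i=\beta_i$. In the remaining case, we set
\begin{align}\label{eqn:alpha}
\alpha_i=\min\{x\geq0:\tY_i(x)\geq L_i,\ \tZ_i(x)\geq M_i\}\leq\beta_i
\end{align}
Finally, we clip the curve:
\begin{align}\label{eqn:clip}
[x]_i=\min\{\beta_i,\max\{\alpha_i,x\}\},\qquad
\gamma_i(x)=\Big(\max\{L_i,\tY_i([x]_i)\},\ \tZ_i([x]_i)\Big)
\end{align}
The maximum with $L_i$ matters only when the slot overflows.

\begin{Lemma}\label{lemma:curve}
Suppose that the recursion has not failed before slot $i<n$. Then $\beta_i$ exists and $D_i=\tZ_i(\beta_i)$. If the recursion fails at slot $i$, then $S_i$ is empty. Otherwise, $\gamma_i$ is continuous and nondecreasing in both coordinates, it lies in $S_i$, and $\gamma_i(x)$ is efficient for $S_i$ at price $\lambda(x)$ for all $x>0$. If slot $i$ overflows, then $\tZ_i(\beta_i)=A_i$.
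\end{Lemma}
\begin{Proof}
We use induction; $\gamma_0$ has the stated properties for $S_0$. By (\ref{eqn:scale}), the point $\ell_i(\pi_i(x),\rho_i(x))$ of $K_i(\ell_i)$ is efficient for that set at price $\lambda(x)$. Adding the two inequalities shows that $\tg_i(x)\in\tS_i$ is efficient for $\tS_i$ at price $\lambda(x)$. The curve $\tg_i$ is continuous and nondecreasing. It starts at $\gamma_{i-1}(0)\in S_{i-1}$, which satisfies both constraints in (\ref{eqn:beta}), and $\tY_i$ is unbounded. Hence, $\beta_i$ exists, and one of these two constraints is tight there.

Take $(y,z)\in\tS_i$ with $y\leq H_i$ and $z\leq A_i$, and take $\xi>\beta_i$. Then $y<\tY_i(\xi)$ or $z<\tZ_i(\xi)$. By Lemma~\ref{lemma:price}a),
\begin{align}\label{eqn:top}
z-\tZ_i(\xi)\leq\mu\,(y-\tY_i(\xi))\qquad\mbox{for } 0\leq\mu\leq\lambda(\xi)
\end{align}
Taking $\mu=0$ and $\xi\downarrow\beta_i$ gives $D_i=\tZ_i(\beta_i)$. In particular, $S_i$ is empty if the recursion fails.

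Suppose that slot $i$ overflows. Since $\tY_i(\beta_i)<L_i\leq H_i$, the tight constraint is $\tZ_i(\beta_i)=A_i$. Thus, $\gamma_i\equiv(L_i,A_i)$. This point is in $S_i$, because $\tS_i$ is closed under increasing $y$ and $A_i=D_i\geq M_i$. It has the least energy and the most data allowed in $S_i$, so it is efficient at every price.

In the remaining case, $\gamma_i(x)=\tg_i([x]_i)\in S_i$. Efficiency for $\alpha_i\leq x\leq\beta_i$ follows from $S_i\subseteq\tS_i$. For $x>\beta_i$, take $\mu=\lambda(x)$ in (\ref{eqn:top}) and let $\xi\downarrow\beta_i$. For $0<x<\alpha_i$, take $\xi\in[x,\alpha_i)$. Every $(y,z)\in S_i$ has $y>\tY_i(\xi)$ or $z>\tZ_i(\xi)$. By Lemma~\ref{lemma:price}b), $\tg_i(\xi)$ is efficient for $S_i$ at price $\lambda(x)\geq\lambda(\xi)$. Now let $\xi\uparrow\alpha_i$.
\end{Proof}

We run the recursion until the first $k<n$ with $D_k=A_n$, and we let $k=n$ if there is none. Suppose that it has not failed before slot $k$. Then $A_k=A_n$ and $Z_{k-1}(x)\leq D_{k-1}<A_n$. Let $x_0=\max\{x:\pi_k(x)=0\}$. For $x>x_0$, define
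\begin{align}\label{eqn:phi}
\tau(x)=\frac{A_n-Z_{k-1}(x)}{\rho_k(x)},\qquad \Phi(x)=Y_{k-1}(x)+\tau(x)\pi_k(x)
\end{align}
These are the time spent in slot $k$ and the total energy used if we finish at level $x$.

\begin{Lemma}\label{lemma:last}
The function $\Phi$ is continuous, nondecreasing and unbounded. If $\Phi(x)>H_k$, then every feasible policy that ends in slot $k$ has $\tau\geq\tau(x)$.
\end{Lemma}
\begin{Proof}
Write $Y,Z,\pi,\rho,\lambda$ for $Y_{k-1},Z_{k-1},\pi_k,\rho_k,\lambda$ evaluated at $x$, and use primes for the values at $x'>x$. Taking $p=0$ in (\ref{eqn:scale}) gives $\lambda\pi\leq\rho$. Concavity gives $\pi'/\rho'\geq\pi/\rho$, and Lemma~\ref{lemma:curve} gives $Z'-Z\leq\lambda(Y'-Y)$. Therefore,
\begin{align}
\Phi(x')-\Phi(x)\geq Y'-Y-(Z'-Z)\frac{\pi}{\rho}\geq(Y'-Y)\left(1-\frac{\lambda\pi}{\rho}\right)\geq0
\end{align}
Continuity is clear. Also, $\Phi\geq(A_n-D_{k-1})\pi/\rho$, which tends to infinity with $x$.

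Suppose that a policy ends with $\tau<\tau(x)$ in the state $(y,A_n)$, where $y\leq H_k<\Phi(x)$. This state lies in $S_{k-1}+K_k(\tau)$, so $A_n-Z-\tau\rho\leq\lambda(y-Y-\tau\pi)$. By (\ref{eqn:phi}), this reads
\begin{align}
(\tau(x)-\tau)(\rho-\lambda\pi)\leq\lambda\,(y-\Phi(x))
\end{align}
If $\lambda>0$, the left side is nonnegative and the right side is negative. If $\lambda=0$, the left side is positive and the right side is zero. Both cases are impossible.
\end{Proof}

We can now describe the optimal policy.

\begin{Theorem}\label{thm:structure}
Problem (\ref{eqn:prob}) is infeasible if the recursion fails before slot $k$, or if $\Phi(x)>H_k$ for all $x>x_0$. Otherwise, let
\begin{align}\label{eqn:back}
x_k=\max\{x>x_0:\Phi(x)\leq H_k\},\qquad x_i=[x_{i+1}]_i,\quad i=k-1,\ldots,1
\end{align}
Then the policy with power $\pi_i(x_i)$ and rate $\rho_i(x_i)$ in slot $i$ is optimal, and the minimum completion time is $u_{k-1}+\tau(x_k)$. At each epoch $u_i$ with $1\leq i<k$, this policy has the following properties:
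\begin{itemize}
\item[i)] the level rises only if the battery or the data queue has just been emptied;
\item[ii)] the level falls only if the battery is full after the harvest, or exactly $M_i$ bits have been delivered;
\item[iii)] energy is lost only if the data queue has just been emptied.
\end{itemize}
Moreover, for any slot $j<n$ reached by the recursion, the same backward pass started from $x_j=\beta_j$ delivers the maximum number $D_j$ of bits by $u_j$.
\end{Theorem}
Appendix~\ref{apdix:structure} contains the proof.

In the model of \cite{yu}, all $\alpha_i$ are zero, so $x_i=\min\{\beta_i,\ldots,\beta_{k-1},x_k\}$. This is the increasing policy found there. For (\ref{eqn:shift}), the condition $g_i(p)/p\to0$ is used only to make $x_k$ finite. Without it, the one new possibility is that $\Phi$ never exceeds $H_k$. Then $\tau(x)\to0$, and no optimal policy exists.

Theorem~\ref{thm:structure} is also an algorithm: one forward pass finds the intervals $[\alpha_i,\beta_i]$, and one backward pass clips the final level into them. For the shifted family, each slot adds at most three breakpoints to the curve, and clipping removes breakpoints only from its two ends. We count as one operation an arithmetic operation or comparison on real numbers, an evaluation of $G$, or an evaluation of the smallest or largest solution of $G(x)=v$.

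\begin{Theorem}\label{thm:time}
For rate functions of the form (\ref{eqn:shift}) with $q$ distinct floors, an optimal policy is found, or infeasibility is detected, with $O(n\log(1+q))$ operations and the solution of one scalar equation. The values $D_i$ and $\beta_i$ of all slots reached by the recursion are found within the same bound. In particular, $O(n)$ operations suffice for every static channel, and for Gaussian fading with a fixed number of states.
\end{Theorem}
Appendix~\ref{apdix:time} contains the proof.

The scalar equation cannot be avoided, since it is $Tg(E_1/T)=B_1$ when $n=1$. The bound $O(n)$ is optimal, since the input must be read. To examine the factor $\log q$, we consider the Gaussian fading channel with unlimited data, an unlimited battery and no deadlines. Our forward pass then finds, for every horizon $u_j$, the last power $\pi_j(\beta_j)$ of the unique throughput-optimal policy, and it needs only arithmetic and comparisons to do so.

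\begin{Theorem}\label{thm:lower}
There is a constant $q_0$ with the following property. Let $q_0\leq q\leq n$. Any algebraic computation tree that outputs these $n-1$ powers for all instances with $n$ slots takes $\Omega(n\log q)$ steps on some instance with at most $q$ distinct gains.
\end{Theorem}
Appendix~\ref{apdix:lower} contains the proof. This bound concerns all horizons together. We have not been able to decide whether the completion time alone can be found in linear time when $q$ is unbounded.

\section{Scenario II: Arrivals Revealed as They Occur}\label{sec:on}
We now take a static Gaussian channel, an unlimited battery and no deadlines. We measure data in nats and choose units so that $g(p)=\ln(1+p)$. An on-line policy learns of each harvest and each packet only when it arrives, and is never told that a packet is the last one. It receives $(1+\epsilon)E$ units of energy for each harvest of size $E$. It is {\it $c$-competitive} if, on every finite input for which the off-line optimum $T^*$ with the original harvests is finite, its completion time is at most $cT^*$. For a randomized policy, we use the expected completion time. Let $c(\epsilon)$ be the infimum of the achievable values of $c$.

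The difficulty is that sending at rate $r$ takes power $e^r-1\geq r+r^2/2$. The linear term is the same for every policy, while the rest is the cost of speed. A policy has to pay this cost in case the current packet is the last, but it may then be short of energy for a later packet. A similar loss of feasibility is observed in \cite{snv} for finite batteries.

Our policy waits for the off-line optimum to finish, an idea used in \cite{zzn,rma}, but it does so for every prefix of the packet sequence. Let $Q_j$ be the total size of the first $j$ packets, and let $T_j$ be the off-line optimum for these packets with the original harvests. Then $T_1\leq T_2\leq\cdots$. Whether $T_j\leq t$ depends only on the arrivals before $t$, so the transmitter knows $T_j$ at time $T_j$, and can compute it by Theorem~\ref{thm:time}. Given a parameter $\nu$, the policy is silent before $T_1$. From $T_j$ until $T_{j+1}$, it transmits at the rate
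\begin{align}\label{eqn:rate}
r_j=\frac{Q_j}{\nu T_j}
\end{align}
as long as any data of the first $j$ packets remains, and is silent otherwise. For the last packet, $T_{j+1}=\infty$.

\begin{Theorem}\label{thm:online}
Let $\kappa=\max_{p>0}\ln^2(1+p)/p$. Then $c(0)=\infty$, and $c(\epsilon)\geq\kappa/(2\epsilon)$ for all $\epsilon>0$, even for randomized policies. The deterministic policy (\ref{eqn:rate}), with a suitable $\nu$, matches this bound:
\begin{align}
c(\epsilon)=\left(1+O(\epsilon^{1/8})\right)\frac{\kappa}{2\epsilon}\qquad\mbox{as }\epsilon\to0
\end{align}
\end{Theorem}
Appendix~\ref{apdix:online} contains the proof.

\section{Numerical Results}
We illustrate Theorem~\ref{thm:structure} on an instance that can be checked by hand. Let $g_i(p)=\log_2(1+p/a_i)$, let the epochs be $0,1,2,3$, and let the battery capacity be $9$. Table~\ref{tab:ex} gives the input and the results of the two passes.

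\begin{table}[h]
\caption{An instance with fading, a deadline and an overflow.}\label{tab:ex}
\centering
\begin{tabular}{c|cccc|ccc|cc}
$i$ & $a_i$ & $E_i$ & $B_i$ & $M_i$ & $\alpha_i$ & $\beta_i$ & $D_i$ & $x_i$ & power\\ \hline
1 & 1 & 9 & 1 & 0 & 2 & 2 & 1 & 2 & 1\\
2 & 2 & 7 & 5 & 3 & 8 & 11 & $\log_2 11$ & 8 & 6\\
3 & 1 & 0 & 0 & 3 & 2 & 4 & 5 & 4 & 3\\
4 & 2 & 7 & 0.5 & -- & -- & -- & -- & 16 & 14
\end{tabular}
\end{table}

Slot 1 runs out of data and overflows, so that $\gamma_1\equiv(7,1)$. In slot 2, the deadline gives $\alpha_2=8$ and the energy gives $\beta_2=11$. In slot 3, $\tg_3(x)=(12+x,\,3+\log_2x)$ for $1\leq x\leq8$, which gives $\beta_3=4$. Finally, $\Phi(16)=23=H_4$ and $\tau(16)=0.5$, so the completion time is $3.5$. The level rises at $t=1$, where the data queue has emptied and $6$ units of energy are lost. It falls at $t=2$, where the deadline is tight, and rises at $t=3$, where the battery has emptied.

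\section{Conclusions}
We solved the off-line completion time problem for a single energy harvesting link with data arrivals, a finite battery, deadlines and time-varying concave rate functions. One forward pass and one backward pass suffice, and they take linear time for a static channel or for Gaussian fading with a fixed number of states. We also found the asymptotically exact competitive ratio of a transmitter that has slightly more energy but no knowledge of the future. Two questions remain open: whether a single horizon can be solved in linear time under unrestricted fading, and the exact value of $c(\epsilon)$ for fixed $\epsilon>0$.

\appendix
\subsection{The Proof of Theorem~\ref{thm:structure}}\label{apdix:structure}
We first check the backward pass. Suppose that the recursion has not failed before slot $j$. Take any $x_j\geq0$, and put $x_i=[x_{i+1}]_i$ for $i<j$. We claim that the policy with these levels is feasible in slots $1,\ldots,j-1$, and that its state at $u_i$ is $\gamma_i(x_{i+1})$ for $i<j$.

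This is true for $i=0$. If the state at $u_{i-1}$ is $\gamma_{i-1}(x_i)$, then by (\ref{eqn:add}), the state just before $u_i$ is $\tg_i(x_i)$. Since $x_i\leq\beta_i$, both causality constraints hold. Since $x_i\geq\alpha_i$ and the recursion has not failed, the deadline is met. The harvest at $u_i$ replaces the first coordinate by its maximum with $L_i$. By (\ref{eqn:clip}), the result is $\gamma_i(x_{i+1})$, which proves the claim.

With $x_j=\beta_j$, the policy reaches $\tg_j(\beta_j)$. By Lemma~\ref{lemma:curve}, it delivers $D_j$ bits. This proves the last statement of the theorem.

Next, we prove optimality. A policy that ends in a slot $j<n$ shows that $D_j=A_n$, as it can remain silent for the rest of that slot. Hence, no feasible policy ends before slot $k$. Likewise, if the recursion fails at a slot $i$ before any $D_j$ reaches $A_n$, then no policy ends by $u_i$, and none continues past $u_i$ because $S_i$ is empty. The problem is then infeasible.

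Assume that there is no such failure. If $k<n$, some policy ends in slot $k$, since $D_k=A_n$. If $k=n$, every feasible policy does. In either case, it suffices to minimize $\tau$ in slot $k$.

As $x\downarrow x_0$, we have $\rho_k(x)\to0$, and hence $\tau(x)\to\infty$. If $\Phi(x)>H_k$ for all $x>x_0$, then Lemma~\ref{lemma:last} excludes every finite $\tau$, and the problem is infeasible. Otherwise, $x_k$ exists by Lemma~\ref{lemma:last}. Applying that lemma at $x>x_k$ and letting $x\downarrow x_k$ shows that $\tau\geq\tau(x_k)$ for every policy that ends in slot $k$. In particular, $\tau(x_k)\leq\ell_k$. By the claim, the policy (\ref{eqn:back}) enters slot $k$ in the state $\gamma_{k-1}(x_k)$. After time $\tau(x_k)$, it reaches $(\Phi(x_k),A_n)$, where $\Phi(x_k)\leq H_k$ and $A_n=A_k$. Thus, it is feasible and optimal.

It remains to verify i)--iii). If $x_{i+1}>x_i$, then $x_i=\beta_i$, where $\tY_i=H_i$ or $\tZ_i=A_i$. If $x_{i+1}<x_i$, then $x_i=\alpha_i>0$. Either slot $i$ overflows, or, by the minimality in (\ref{eqn:alpha}), $\tY_i=L_i$ or $\tZ_i=M_i$ at that level. Finally, energy is lost at $u_i$ only if $\tY_i(x_i)<L_i$. This means that slot $i$ overflows, and then $\tZ_i(x_i)=A_i$ by Lemma~\ref{lemma:curve}.

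\subsection{The Proof of Theorem~\ref{thm:time}}\label{apdix:time}
Define the {\it hinge} at $\xi$ by $v_\xi(x)=(x-\xi,\,G(x)-G(\xi))$ for $x\geq\xi$, and $v_\xi(x)=(0,0)$ for $x<\xi$. Then $(\pi_i,\rho_i)=v_{a_i}$. For $\xi\leq\eta$, we have
\begin{align}\label{eqn:hinge}
v_\xi(\min\{x,\eta\})=v_\xi(x)-v_\eta(x),\qquad v_\xi(\max\{x,\eta\})=v_\xi(\eta)+v_\eta(x)
\end{align}
We store the current curve as $b+\sum_jm_jv_{\xi_j}(x)$, with a base point $b$ and real weights $m_j$. The total weight will be zero after each slot.

For any set of hinges, the three sums $\sum m_j$, $\sum m_j\xi_j$ and $\sum m_jG(\xi_j)$ give their combined value, in $O(1)$ operations, at any level that is at least as high as all of them. We maintain these sums for the stored hinges. From a hinge position $\xi$ to the next one, the curve has the form
\begin{align}\label{eqn:piece}
\big(y+m(x-\xi),\ z+m(G(x)-G(\xi))\big)
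\end{align}
where $m\geq0$ is the total weight at or below $\xi$. On such a piece, the largest level that satisfies the constraints in (\ref{eqn:beta}), or the smallest that satisfies those in (\ref{eqn:alpha}), is found in $O(1)$ operations. Slot $i$ is processed in three steps.

{\it Adding the slot.} We insert a hinge at $a_i$ with weight $\ell_i$. The stored curve is now $\tg_i$.

{\it Clipping from above.} While the curve violates a constraint of (\ref{eqn:beta}) at the highest hinge, we remove that hinge. A removal does not change the curve at or below the position of the removed hinge. The lowest hinge is never removed, because the curve equals $\gamma_{i-1}(0)$ there. When we stop, $\beta_i$ lies on the piece that starts at the highest remaining hinge, and we compute $\beta_i$ and $\tg_i(\beta_i)$ from (\ref{eqn:piece}). We then insert a hinge at $\beta_i$ that makes the total weight zero. By (\ref{eqn:hinge}), the stored curve is $\tg_i(\min\{x,\beta_i\})$.

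{\it Clipping from below.} The value $\tg_i(\beta_i)$ tells us whether the recursion fails or the slot overflows. In the case of overflow, we remove all hinges and set $b=(L_i,A_i)$. Otherwise, if $b$ satisfies the constraints of (\ref{eqn:alpha}), then $\alpha_i=0$ and nothing changes. If it does not, we remove the lowest hinge for as long as the curve violates one of these constraints at its position. Here, the curve is evaluated from $b$ and the three sums over the hinges removed so far in this step. The hinge at $\beta_i$ is never removed. When we stop, $\alpha_i$ lies on the piece that starts at the last removed hinge, and we compute it from (\ref{eqn:piece}). We set $b=\tg_i(\alpha_i)$, and insert a hinge at $\alpha_i$ with the total weight of the removed hinges. By (\ref{eqn:hinge}), the stored curve is $\gamma_i$.

A hinge created by clipping is the highest or the lowest one at the time of its insertion. These hinges can therefore be kept in order in a double-ended queue, at cost $O(1)$ per update. The hinges at floors are kept in a balanced search tree, in which equal floors are merged by adding their weights. The tree has at most $q$ nodes. Thus, inserting a hinge, or finding or removing an extreme one, costs $O(\log(1+q))$. Each slot inserts at most three hinges, each hinge is removed at most once, and each slot makes $O(1)$ tests that do not lead to a removal. The forward pass therefore costs $O(n\log(1+q))$.

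Once $k$ is known, we repeat the first $k-1$ slots to recover $\gamma_{k-1}$. We scan its hinges in increasing order, evaluating $\Phi$ at those above $x_0=a_k$, until $\Phi$ exceeds $H_k$ or no hinge is left. Since $\Phi$ is nondecreasing, this identifies the piece that contains $x_k$, if $x_k$ exists. On that piece, $x_k$ is the largest root above $a_k$ of
\begin{align}
y+m(x-\xi)+\big(A_n-z-m(G(x)-G(\xi))\big)\frac{x-a_k}{G(x)-G(a_k)}=H_k
\end{align}
where the terms with $m$ are absent if the piece lies below all hinges. If there is no root, then $\Phi>H_k$ everywhere, and the problem is infeasible. The backward pass (\ref{eqn:back}) takes $O(n)$ further operations.

\subsection{The Proof of Theorem~\ref{thm:lower}}\label{apdix:lower}
An algebraic computation tree uses arithmetic operations, square roots and sign tests. We use the theorem of Ben-Or \cite{benor}: there are absolute constants $c_1,c_2>0$ such that any such tree deciding membership in a subset of $\mathbb{R}^m$ with $N$ connected components has depth at least $c_1\log N-c_2m$.

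Let $s=\lfloor q/4\rfloor$, $r=\lfloor n/(4s)\rfloor$ and $m=rs$, so that $n/8\leq m\leq n/4$. The first $m$ slots have unit length and variable floors $a_1,\ldots,a_m>0$. Put $X(x)=\sum_{i\leq m}(x-a_i)^+$. Let $W$ be the set of vectors $(a_1,\ldots,a_m)$ in which each of $2,3,\ldots,s+1$ occurs $r$ times, and let $X_0$ be the function $X$ of any such vector. For $j=1,\ldots,2s+1$, define
\begin{align}
\theta_j=s+2-\frac{j-1}{2},\qquad E=X_0(s+2)+s+1,\qquad \Lambda_j=\frac{E-X_0(\theta_j)}{\theta_j-1}
\end{align}
Then $0<\Lambda_1<\Lambda_2<\cdots$. All remaining slots have floor $1$, and slots $m+1,\ldots,m+j$ have total length $\Lambda_j$. This is possible since $m+2s+1<n$. The only harvest is $E$, at time $0$.

For the horizon $u_{m+j}$, the optimal policy is ordinary water-filling, at the level that solves $X(x)+\Lambda_j(x-1)^+=E$. Its last power is therefore $\theta_j-1$ if and only if $X(\theta_j)=X_0(\theta_j)$.

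Suppose that this equality holds for all $j$. Then $X(2)=0$, so every $a_i\geq2$. On each interval $[t,t+1]$, $t=2,\ldots,s+1$, the convex function $X$ agrees with the affine function $X_0$ at both ends and at the midpoint, and hence throughout. So, no floor lies inside such an interval, and exactly $r(t-1)$ floors are at most $t$. This says that $(a_1,\ldots,a_m)\in W$. Conversely, every vector in $W$ satisfies all the equalities.

Now suppose that a tree takes at most $h$ steps on all instances with at most $q$ distinct gains, which include those given by $W$. As in the output-sensitive bound of \cite{ks}, we cut the tree at depth $h$ and reject there. We also test that all $a_i>0$ at the start, and test the $2s+1$ outputs above at the end. The resulting tree has depth $h+O(m)$ and decides membership in $W$. This set consists of $m!/(r!)^s\geq(s/e)^m$ isolated points. Hence, $h\geq c_1m\log(s/e)-O(m)$, which is $\Omega(n\log q)$ when $q_0$ is large enough.

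\subsection{The Proof of Theorem~\ref{thm:online}}\label{apdix:online}
We first prove the lower bound. Let $p^*$ attain the maximum that defines $\kappa$, and put $t^*=1/p^*$ and $b=t^*\ln(1+p^*)<1$. Then $b^2/t^*=\kappa$. Consider the input with one unit of energy and one packet of size $b$, both at time $0$. Its off-line optimum is $t^*$.

Take a policy with a finite competitive ratio, and let $R$ be its completion time on this input. If its rate is $r(t)$, then by the Cauchy--Schwarz inequality, the energy it spends is at least
\begin{align}
\int_0^R\left(r(t)+\frac{r(t)^2}{2}\right)dt\geq b+\frac{b^2}{2R}
\end{align}
Now add a second packet of size $1-b-\delta>0$ at time $N$, where $\delta>0$. The off-line optimum is still finite, because $1-\delta$ nats can be sent with one unit of energy at a small enough rate. So, the policy finishes this input with probability one. Its behavior before time $N$ is unchanged, and the second packet needs at least $1-b-\delta$ units of energy. Hence, almost surely on the event $R<N$,
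\begin{align}
1-\delta+\frac{b^2}{2R}\leq1+\epsilon
\end{align}
Letting $\delta\to0$ and $N\to\infty$ along sequences, we get $b^2/(2R)\leq\epsilon$ almost surely. This is impossible for $\epsilon=0$. For $\epsilon>0$, it gives $R\geq\kappa t^*/(2\epsilon)$ almost surely, which is the lower bound.

Next, we analyze the policy (\ref{eqn:rate}) with $\nu\geq4$. The first $j$ packets have arrived by $T_j$, so data causality holds. If packet $J$ is the last one, the policy finishes by $T_J+Q_J/r_J=(1+\nu)T^*$. We have to show that it never runs out of energy.

Fix $t\geq T_1$, and let $H$ be the total of the original harvests before $t$. Consider only the indices $j$ with $T_j\leq t$, and put $s_j=T_j/H$. The off-line optimum delivers $Q_j$ nats in time $T_j$ with energy at most $H$. By Jensen's inequality,
\begin{align}\label{eqn:jensen}
Q_j\leq T_j\ln(1+1/s_j)\leq H,\qquad\mbox{and so}\qquad r_j\leq\frac{\ln(1+1/s_j)}{\nu}
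\end{align}
Let $\theta_j\nu T_j$ be the time for which the policy transmits during $[T_j,T_{j+1})$ before $t$. Then $\theta_j\leq1$, and $\theta_j\leq(s_{j+1}/s_j-1)/\nu$ whenever $T_{j+1}\leq t$. By (\ref{eqn:jensen}), at most $H$ nats have been sent by time $t$. Since $e^r-1\leq r+r^2e^r/2$, the energy spent by then is at most
\begin{align}\label{eqn:energy}
H+\sum_j\theta_j\nu T_j\frac{r_j^2e^{r_j}}{2}\leq H+\frac{H}{2\nu}\sum_j\theta_jf(s_j),\qquad f(s)=s\ln^2\left(1+\frac1s\right)\left(1+\frac1s\right)^{1/\nu}
\end{align}

We divide $(0,\infty)$ into the intervals $I_m=[\nu^{(2m-1)/4},\nu^{(2m+1)/4})$, $m\in\mathbb{Z}$. The indices with $s_j\in I_m$ are consecutive, say $j_0\leq j\leq j_1$. For numbers that are at least $1$, the sum of their excesses over $1$ is at most the excess of their product. Therefore,
\begin{align}\label{eqn:window}
\sum_{j=j_0}^{j_1}\theta_j\leq1+\frac1\nu\sum_{j=j_0}^{j_1-1}\left(\frac{s_{j+1}}{s_j}-1\right)\leq1+\frac1\nu\left(\frac{s_{j_1}}{s_{j_0}}-1\right)\leq1+\nu^{-1/2}
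\end{align}
On $I_0$, we have $f\leq\kappa(1+\nu^{1/4})^{1/\nu}=\kappa+O(\nu^{-1}\ln\nu)$. For $s\geq1$, we have $f(s)\leq2/s$. For $s\leq1$, we have $f(s)\leq s\ln^2(2/s)(2/s)^{1/4}\leq K\sqrt{s}$, with an absolute constant $K$. Summing two geometric series gives $\sum_{m\neq0}\sup_{I_m}f=O(\nu^{-1/8})$.

Combining these bounds with (\ref{eqn:energy}) and (\ref{eqn:window}), the energy spent by time $t$ is at most
\begin{align}
H\left(1+\frac{\kappa+K'\nu^{-1/8}}{2\nu}\right)
\end{align}
for an absolute constant $K'$. For small $\epsilon$, we choose $\nu$ so that the fraction equals $\epsilon$. Then energy causality holds at every $t$, and $1+\nu=(1+O(\epsilon^{1/8}))\kappa/(2\epsilon)$.

\begin{thebibliography}{99}
\bibitem{yu} J. Yang and S. Ulukus, ``Optimal packet scheduling in an energy harvesting communication system,'' {\it IEEE Trans. Commun.}, vol. 60, no. 1, 2012. arXiv:1010.1295.
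\bibitem{ty} K. Tutuncuoglu and A. Yener, ``Optimum transmission policies for battery limited energy harvesting nodes,'' {\it IEEE Trans. Wireless Commun.}, vol. 11, no. 3, 2012. arXiv:1010.6280.
\bibitem{ozel} O. Ozel, K. Tutuncuoglu, J. Yang, S. Ulukus, and A. Yener, ``Transmission with energy harvesting nodes in fading wireless channels: Optimal policies,'' {\it IEEE J. Sel. Areas Commun.}, vol. 29, no. 8, 2011. arXiv:1106.1595.
\bibitem{gp} M. Gregori and M. Payar\'o, ``Energy-efficient transmission for wireless energy harvesting nodes,'' arXiv:1212.1115, 2012.
\bibitem{shan} F. Shan, J. Luo, W. Wu, M. Li, and X. Shen, ``Discrete rate scheduling for packets with individual deadlines in energy harvesting systems,'' {\it IEEE J. Sel. Areas Commun.}, vol. 33, 2015.
\bibitem{chen} X. Chen, W. Ni, X. Wang, and Y. Sun, ``Optimal quality-of-service scheduling for energy-harvesting powered wireless communications,'' {\it IEEE Trans. Wireless Commun.}, vol. 15, 2016.
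\bibitem{ouu} F. M. Ozcelik, G. Uctu, and E. Uysal-Biyikoglu, ``Minimization of transmission duration of data packets over an energy harvesting fading channel,'' arXiv:1202.0690, 2012.
\bibitem{buk} B. T. Bacinoglu, E. Uysal-Biyikoglu, and C. E. Koksal, ``Finite horizon energy-efficient scheduling with energy harvesting transmitters over fading channels,'' arXiv:1702.06390, 2017.
\bibitem{oge} O. Orhan, D. G\"und\"uz, and E. Erkip, ``Energy harvesting broadband communication systems with processing energy cost,'' arXiv:1312.0054, 2013.
\bibitem{zm} M. A. Zafer and E. Modiano, ``A calculus approach to energy-efficient data transmission with quality-of-service constraints,'' {\it IEEE/ACM Trans. Netw.}, vol. 17, 2009.
\bibitem{lp} D. T. Lee and F. P. Preparata, ``Euclidean shortest paths in the presence of rectilinear barriers,'' {\it Networks}, vol. 14, 1984.
\bibitem{bunde} D. P. Bunde, ``Power-aware scheduling for makespan and flow,'' arXiv:cs/0605126, 2006.
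\bibitem{vgj} T. Vidal, D. Gribel, and P. Jaillet, ``Separable convex optimization with nested lower and upper constraints,'' arXiv:1703.01484, 2017.
\bibitem{shg} M. H. H. Schoot Uiterkamp, J. L. Hurink, and M. E. T. Gerards, ``A fast algorithm for quadratic resource allocation problems with nested constraints,'' arXiv:2009.03880, 2020.
\bibitem{johnson} N. A. Johnson, ``A dynamic programming algorithm for the fused lasso and $L_0$-segmentation,'' {\it J. Comput. Graph. Statist.}, vol. 22, 2013.
\bibitem{kpr} V. Kolmogorov, T. Pock, and M. Rolinek, ``Total variation on a tree,'' {\it SIAM J. Imaging Sci.}, vol. 9, 2016.
\bibitem{vaze} R. Vaze, ``Competitive ratio analysis of online algorithms to minimize data transmission time in energy harvesting communication system,'' arXiv:1112.5557, 2011.
\bibitem{zzn} X. Zheng, S. Zhou, and Z. Niu, ``On the online minimization of completion time in an energy harvesting system,'' in {\it Proc. WiOpt}, 2016.
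\bibitem{rma} M. Rezaee, M. Mirmohseni, and M. R. Aref, ``On optimal online algorithms for energy harvesting systems with continuous energy and data arrivals,'' arXiv:1701.05392, 2017.
\bibitem{kp} B. Kalyanasundaram and K. Pruhs, ``Speed is as powerful as clairvoyance,'' {\it J. ACM}, vol. 47, 2000.
\bibitem{snv} S. Satpathi, R. Nagda, and R. Vaze, ``Optimal offline and competitive online strategies for transmitter-receiver energy harvesting,'' arXiv:1412.2651, 2014.
\bibitem{benor} M. Ben-Or, ``Lower bounds for algebraic computation trees,'' in {\it Proc. 15th ACM Symp. Theory of Computing}, 1983.
\bibitem{ks} D. G. Kirkpatrick and R. Seidel, ``The ultimate planar convex hull algorithm?'' {\it SIAM J. Comput.}, vol. 15, 1986.
\end{thebibliography}

\end{document}
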